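\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Aa}{\mathcal{A}}
\newcommand{\Bb}{\mathcal{B}}
\newcommand{\Ee}{\mathcal{E}}
\newcommand{\Ff}{\mathcal{F}}
\newcommand{\Gg}{\mathcal{G}}
\newcommand{\Ii}{\mathcal{I}}
\newcommand{\Kk}{\mathcal{K}}
\newcommand{\Nn}{\mathcal{N}}
\newcommand{\Oo}{\mathcal{O}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\coker}{coker}

\begin{document}

\title[Globally generated bundles on a quadric threefold]{Globally generated vector bundles of arbitrary rank with $c_1=3$ on a smooth quadric threefold}
\author{Claude}
\date{Autonomous unpublished manuscript}

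\begin{abstract}
We classify the globally generated vector bundles of any rank with $c_1=3$ on a smooth quadric threefold. They all come from $36$ irreducible families, and we list the ranks and Chern classes of the indecomposable ones. We answer a question of Ballico, Huh and Malaspina on two moduli spaces. In rank $2$ we also treat $c_1=4$, find the largest $c_2$ for every $c_1$, and count asymptotically the values of $c_2$ that do not occur.
\end{abstract}

\maketitle

\section{Introduction}

Globally generated vector bundles give the morphisms to Grassmannians, and one would like to know all of them when the first Chern class is small. On projective spaces they are classified for $c_1=2$ in \cite{SU}, for $c_1=3$ in \cite{AM,SU2} and for $c_1=4$ in \cite{ACM}. The Chern classes in rank $2$ are studied in \cite{CE} for $c_1\le 5$, and in \cite{E} for every $c_1$ on $\PP^2$.

Let $Q\subset\PP^4$ be a smooth complex quadric. Ballico, Huh and Malaspina \cite{BHM} found the Chern classes of the globally generated bundles of rank $2$ on $Q$ with $c_1\le3$. For $c_1=3$ the indecomposable ones have $5\le c_2\le9$. They treated arbitrary rank for $c_1\le2$ in \cite{BHM2}. In rank $2$, Fukuoka, Hara and Ishikawa \cite{FHI} gave resolutions for $c_1=3$, $c_2\le8$, and proved that the family with $c_2=8$ is irreducible. Our main purpose is to remove the hypothesis on the rank from the theorem of \cite{BHM}, for which the case $c_1=3$ remains.

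We call a bundle $\Ee$ \emph{complete} if it is globally generated and $H^0(\Ee^\vee)=H^1(\Ee^\vee)=0$. Every globally generated bundle is obtained from a unique complete one by dividing by a trivial subbundle and adding a trivial summand. Let $P(\Ee)$ be the dual of the kernel of $H^0(\Ee)\otimes\Oo_Q\to\Ee$. Then $P$ is an involution on complete bundles. It preserves $c_1$, and for $c_1=3$ it changes $(c_2,c_3)$ into $(18-c_2,\,c_3+54-6c_2)$. So we may assume $c_2\le9$.

Let $\Sigma$ be the spinor bundle with $c_1=1$, and set $\Phi=T\PP^4(-1)|_Q$. For $p\in\PP^4\setminus Q$, let $\Aa_p$ be the pull-back of $T\PP^3(-1)$ under the projection from $p$.

\begin{theorem}\label{mt}
A complete bundle on $Q$ with $c_1=3$ and $d:=c_2\le9$ is one of the following:
\begin{enumerate}
\item a direct sum of bundles among $\Oo_Q(1),\Oo_Q(2),\Oo_Q(3),\Sigma,\Sigma(1),\Phi$;
\item $\Sigma\oplus\Aa_p^\vee(1)$;
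\item the kernel of a surjection
$$\Oo_Q(1)^{\oplus(4g+1-d)}\oplus\Sigma(1)^{\oplus(d-2g-2)}\to\Oo_Q(2)^{\oplus(d-g-4)},$$
where $(d,g)\in\{(7,2),(8,2),(9,2),(8,3),(9,3)\}$ and $c_3=2g-2$;
\item the cohomology, of rank $2$, of a monad
$$0\to\Oo_Q(1)^{\oplus(d-5)}\to\Sigma(1)^{\oplus(d-4)}\to\Oo_Q(2)^{\oplus(d-5)}\to0,\qquad 6\le d\le9.$$
\end{enumerate}
All these cases occur. The complete bundles with $c_1=3$ and given $(c_2,c_3)$ form an irreducible family.
\end{theorem}

\begin{theorem}\label{table}
There is a globally generated bundle on $Q$ with Chern classes $(3,c_2,c_3)$ if and only if $(c_2,c_3)$ is one of the $36$ pairs below. There is an indecomposable one of rank $r$ if and only if the entry carries a number $[\rho]$ and $\min\{3,\rho\}\le r\le\rho$.
$$
\begin{array}{c|l||c|l}
c_2&c_3&c_2&c_3\\ \hline
0&0\,[1]&10&6\,[5],\ 8\,[6],\ 10\,[7],\ 12\,[7],\ 14\,[7]\\
4&0&11&12\,[8],\ 14\,[9],\ 16\,[9]\\
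5&0\,[2],\ 2&12&18\,[11],\ 20\,[11],\ 24\,[13]\\
6&0\,[2],\ 2,\ 6\,[4]&13&24\,[14],\ 26\,[14]\\
7&0\,[2],\ 2\,[3],\ 4\,[3]&14&30\,[16]\\
8&0\,[2],\ 2\,[3],\ 4\,[4],\ 6\,[4],\ 8\,[4]&18&54\,[29]\\
9&0\,[2],\ 2\,[3],\ 4\,[4],\ 6\,[4],\ 8\,[5],\ 10\,[5]&&
\end{array}
$$
\end{theorem}

To finish the classification in rank $2$, it is asked in \cite{BHM} whether the moduli spaces $\mathfrak M(3,8)$ and $\mathfrak M(3,9)$ of stable rank $2$ bundles are irreducible. Neither is (Proposition \ref{red}), although their globally generated loci are irreducible by Theorem \ref{mt}.

In rank $2$ we can also let $c_1$ grow. For $c\ge1$, call an integer $y$ \emph{admissible} if $0\le y\le c^2$ and $(c+1)y$ is even.

\begin{theorem}\label{two}
Consider the globally generated bundles of rank $2$ on $Q$ with $c_1=c\ge1$.
\begin{enumerate}
\item Their second Chern class is admissible, and $c_2=nc$ occurs for each integer $n$ with $c/2\le n\le c$. In particular the bound $c_2\le c_1^2$ is always attained.
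\item For $c=4$, an indecomposable one exists if and only if $c_2\in\{10,12,14,16\}$.
\item As $c\to\infty$, the number of admissible values of $c_2$ that do not occur is $(\frac32+o(1))c^{5/3}$ for odd $c$, and $(\frac34+o(1))c^{5/3}$ for even $c$.
\end{enumerate}
\end{theorem}

The bound in \cite{BHM} was $c_2\le\frac23(2c_1+1)(c_1-1)$. We do not obtain the exact list for an individual $c\ge5$.

In Sect.~2 we describe complete bundles by line bundles on K3 surfaces, in the manner of Lazarsfeld and Mukai. In Sect.~3 we study the associated curves. Their list is closely related to that of the weak Fano blow-ups of $Q$ (compare \cite{ArCM}); what we need beyond it is the surjectivity of two multiplication maps for \emph{every} such curve. Theorem \ref{mt} is proved in Sect.~4 and 5, Theorem \ref{table} in Sect.~6 and Theorem \ref{two} in Sect.~7.

\section{Preliminaries}

We write $\Oo=\Oo_Q$ and $V=H^0(\Oo(1))$. Chern classes are integers, with respect to the classes $h$ of a hyperplane section, $l$ of a line, and of a point. Here $h^2=2l$ and $hl=1$. The quadric $Q$ contains no plane, hence no plane cubic.

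We recall some facts on $\Sigma$ (see \cite{O,OS}). It is simple and $0$-regular, with $c_2=1$, $h^0(\Sigma)=4$ and $\Sigma^\vee=\Sigma(-1)$. The zero loci of its nonzero sections are the lines of $Q$. A nonzero map $\Sigma\to\Oo(1)$ is the wedge product with a section. So it kills that section and has image $\Ii_\ell(1)$ for a line $\ell$. For each line $\ell$ there is a quotient $\Sigma\to\Oo_\ell$, whose kernel on sections is a hyperplane of $H^0(\Sigma)$. Every hyperplane arises in this way, by homogeneity under $\mathrm{Sp}_4$.

A bundle on $Q$ is ACM if $H^1_*=H^2_*=0$. It is then a direct sum of line bundles and twists of $\Sigma$ \cite{K}. The globally generated bundles with $c_1=1$ and no trivial summand are $\Oo(1),\Sigma,\Phi$ and the $\Aa_p$ \cite{BHM2}.

The following reduction is standard (\cite{SU2,ACM}), and uses only $H^1(\Oo)=0$. A globally generated bundle is $\Oo^{\oplus t}\oplus\Ff$ with $H^0(\Ff^\vee)=0$. The universal extension
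\begin{equation}\label{univ}
0\to W\otimes\Oo\to\Ee\to\Ff\to0,\qquad W=H^1(\Ff^\vee)^\vee,
\end{equation}
is complete. Conversely, any such sequence of bundles with $\Ee$ complete is the universal extension. Hence $\Ff$ is decomposable if and only if there is a nontrivial decomposition $\Ee=\Ee_1\oplus\Ee_2$ with $W=W_1\oplus W_2$ and $W_i\subset H^0(\Ee_i)$. The involution $P$ respects direct sums, fixes $\Sigma$, and exchanges $\Oo(1)$ and $\Phi$.

A smooth $S\in|\Oo(3)|$ is a K3 surface, whose hyperplane class $H$ has $H^2=6$.

\begin{proposition}\label{k3}
The complete bundles with $c_1=3$ are the bundles $\Ee=\Ee_{S,L}$ defined by
$$0\to\Ee^\vee\to H^0(L)\otimes\Oo\to L\to0,$$
where $S\in|\Oo(3)|$ is smooth and both $L$ and $M=3H-L$ are globally generated line bundles on $S$. We have $c_2(\Ee)=L\cdot H$ and $c_3(\Ee)=L^2$.
\end{proposition}

\begin{proof}
Let $\Ee$ be complete of rank $r$. A general map $\Oo^{\oplus r}\to\Ee$ has corank $2$ in codimension $4$, hence nowhere. So it degenerates along a smooth $S\in|\Oo(3)|$, and
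\begin{equation}\label{eM}
0\to\Oo^{\oplus r}\to\Ee\to M\to0
\end{equation}
with $M$ a globally generated line bundle on $S$. The dual sequence is $0\to\Ee^\vee\to\Oo^{\oplus r}\to L\to0$ with $L=3H-M$, and completeness says that $\CC^r\to H^0(L)$ is bijective. Conversely, $\Ee_{S,L}$ fits into (\ref{eM}) and so is globally generated. The Chern classes follow from Grothendieck--Riemann--Roch.
\end{proof}

\section{The associated curves}

If $L=0$ then $\Ee_{S,L}=\Oo(3)$. In this section and the next, $\Ee=\Ee_{S,L}$ with $0<d=L\cdot H\le9$. A general $C\in|L|$ is smooth, and it is the degeneracy locus of $r-1$ of the sections in (\ref{eM}). So we have
\begin{equation}\label{eC}
0\to\Oo^{\oplus(r-1)}\to\Ee\to\Ii_C(3)\to0,
\end{equation}
with dual $0\to\Oo(-3)\to\Ee^\vee\to H^0(\omega_C)\otimes\Oo\to\omega_C\to0$. Thus, for all $j$,
\begin{equation}\label{coh}
\begin{aligned}
H^1(\Ee(j-3))&=H^1(\Ii_C(j)),\\
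H^1(\Ee^\vee(j))&=\coker\big(H^0(\omega_C)\otimes H^0(\Oo(j))\to H^0(\omega_C(j))\big).
\end{aligned}
\end{equation}

\begin{lemma}\label{curves}
The curve $C$ is connected, of genus $g\ge1$. Hence $r=g+1$ and $c_3=2g-2$. Moreover:
\begin{enumerate}
\item $C$ meets a line in length at most $3$, and a plane in length at most $6$.
\item If $H^0(\Ii_C(2))\ne0$, then $5d\le2g+34$.
\item If $C$ lies in a hyperplane, then $(d,g)=(4,1),(5,2)$ or $(6,4)$.
\item Otherwise $d=5,6,7,8,9$, and $g\le1,2,3,5,6$ respectively. If in addition $d\ge8$ and $h^0(\Ii_C(2))\ge2$, then $(d,g)=(8,5)$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $C$ is disconnected, then $L=mF$ with $m\ge2$ and $F$ an elliptic curve \cite{SD}. Since $\deg F\ge4$, we get $m=2$ and $\deg F=4$. Then $H-F$ is effective and $(H-F)\cdot M=-2$, although $M$ is nef. So $C$ is connected, and $g\ge1$ because $L^2\ge0$.

A line meeting $C$ in length $4$ would lie in $Q$ and in every cubic containing $C$. A plane cuts $Q$ in a conic, which a general cubic through $C$ meets in length $6$. This gives (1). In (2) the class $2H-L$ is effective, so $0\le(2H-L)\cdot M=2g+34-5d$.

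In (3), $C$ lies on an integral quadric surface and $d\le6$. If the surface is smooth, then $C$ has type $(a,b)$ with $2\le a,b\le3$ by (1). On a cone we use \cite[Ex.~V.2.9]{H}.

If $C$ is nondegenerate, then all members of $|\Ii_C(2)|$ are integral, and two of them meet in a curve of degree $8$ and genus $5$. This gives the last assertion. It also excludes $(d,g)=(9,7)$, where $h^0(\Ii_C(2))\ge14-12$. The rest of (4) is Castelnuovo's bound.
\end{proof}

Set $A=\Oo_C(1)$, $K=\omega_C$ and $n=h^1(\Ii_C(1))$. By Riemann--Roch and Clifford's theorem, $A$ is special only for $(d,g)=(6,4),(8,5),(9,6)$, and then $h^1(A)=1$ and $n=0$. For $g\ge2$ we have $n>0$ exactly when
\begin{equation}\label{list}
(d,g)\in\{(7,2),(8,2),(9,2),(8,3),(9,3),(9,4)\},
\end{equation}
and then $n=d-g-4$. In these cases $V\subset H^0(A)$, and we write $V(-D)$ for the forms vanishing on an effective divisor $D$ of $C$. By Lemma \ref{curves}(1),
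\begin{equation}\label{sec}
\dim V(-D)\le3\ \text{ if }\deg D\ge2,\qquad \dim V(-D)\le2\ \text{ if }\deg D\ge4.
\end{equation}
In the next two lemmas we read the failure of a multiplication map as an extension of line bundles, as in \cite{GL}.

\begin{lemma}\label{m1}
If $g\ge2$, then $H^1(\Ee^\vee(j))=0$ for $j\ne-1$, and $h^1(\Ee^\vee(-1))=h^1(A)$.
\end{lemma}

\begin{proof}
For $j\le0$ this is clear from (\ref{coh}). For a very ample $A$ with $h^0(A)\ge4$, the maps $\mathrm{Sym}^jH^0(A)\otimes H^0(K)\to H^0(K+jA)$ are onto by a theorem of Castelnuovo \cite[Ch.~III, Theorem 1.6]{ACGH}. This settles the case $n=0$.

Assume (\ref{list}). Serre duality and (\ref{eC}) give $H^2(\Ee^\vee)=H^3(\Ee^\vee(-1))=0$. By Castelnuovo--Mumford regularity it is then enough to show that
$$\mu:V\otimes H^0(K)\to H^0(K+A)$$
is onto.

(a) Let $g=2$ and $d\in\{8,9\}$, and let $\omega_1,\omega_2$ be a basis of $H^0(K)$. By the base point free pencil trick, $\ker\mu$ is the space $T$ of those $t\in H^0(A-K)$ with $t\omega_1,t\omega_2\in V$. We need $\dim T\le9-d$. The divisor of a nonzero $t\in T$ has degree $d-2$ and lies in a plane, so $T=0$ for $d=9$. Let $d=8$, and suppose that $t_1,t_2\in T$ are independent. The quadric $(t_1\omega_1)(t_2\omega_2)-(t_1\omega_2)(t_2\omega_1)\in\mathrm{Sym}^2V$ vanishes on $C$. It is nonzero by unique factorization and has rank at most $4$, so it does not vanish on $Q$. This contradicts Lemma \ref{curves}(2).

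(b) In the other four cases suppose that $\mu$ is not onto. By Serre duality there is a nonsplit extension $0\to\Oo_C\to\Gg\to A\to0$ in which $V$ lifts. The preimage $\widetilde V\subset H^0(\Gg)$ of $V$ has dimension $6$ and generates $\Gg$. By Riemann--Roch,
$$\dim\Hom(\Gg,K)\ge2g+4-d.$$
This is at least $1$, and at least $3$ if $g=4$. Choose a nonzero $u:\Gg\to K$, vanishing at some point if $g=4$. Its image $R$ is a globally generated special line bundle with $h^0(R)\le3$.

Since $\Hom(A,K)=0$, the composite $\Oo_C\to R$ is nonzero. Its divisor $D$ is nonzero because the extension does not split. The kernel of $u$ maps isomorphically onto $A(-D)$, so $\dim V(-D)\ge6-h^0(R)$. But either $h^0(R)=2$ and $\deg D\ge2$, or $h^0(R)=3$ and $\deg D\ge4$. Both contradict (\ref{sec}).
\end{proof}

\begin{lemma}\label{m2}
If $g\ge2$, then the module $H^1_*(\Ee)$ is generated by $H^1(\Ee(-2))$.
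\end{lemma}

\begin{proof}
We have $H^1(\Ii_C(j))=0$ for $j\le0$. Since $M$ is nef with $M^2=2g+52-6d>0$, we have $H^1(\Ii_C(3))=H^1(\Ee)=H^1(M)=0$. As $2A$ is nonspecial, $\Ii_C$ is $4$-regular. So only $H^1(\Ii_C(2))$ has to be considered.

Let $n=0$. We claim that this group is zero. This is classical if $d\ge2g+1$, and for the canonical curves $(6,4)$ and $(8,5)$. For $(8,4),(9,5),(9,6)$ we have $\chi(\Ii_C(2))=1,0,1$ respectively, and Lemma \ref{curves} bounds $h^0(\Ii_C(2))$ by the same numbers.

Assume (\ref{list}). It suffices to show that $V\otimes H^0(A)\to H^0(2A)$ is onto. If not, there is a nonsplit extension $0\to K-A\to\Gg\to A\to0$ in which $V$ lifts. The lifts generate a subsheaf of rank $2$, since a subsheaf of rank $1$ would give a splitting.

Choose a nonzero section of $\Gg$ vanishing at two general points, and let $N\subset\Gg$ be the line subbundle it defines. Both $N$ and $\Gg/N=K-N$ are effective. Clifford's theorem gives
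$$5\le h^0(\Gg)\le h^0(N)+h^0(K-N)\le g+1.$$
So $(d,g)=(9,4)$, $H^0(\Gg)\cong V$, and equality holds in Clifford's theorem. By the choice of the section, either $N=K$, or $C$ is hyperelliptic and $N=2g^1_2$. Since $H^0(K-A)=0$, the map $N\to A$ is nonzero. Thus $N=A(-D)$ and $H^0(N)\subset V(-D)$. The pair $(\deg D,h^0(N))$ is $(3,4)$ or $(5,3)$, contradicting (\ref{sec}).
\end{proof}

\section{Complete bundles with $c_1=3$}

We now show that $\Ee$ is in the list of Theorem \ref{mt}.

\subsection*{Case $g=1$}
Here $\Ee$ has rank $2$. If $d=4$, then $C$ is a complete intersection and $\Ee=\Oo(1)\oplus\Oo(2)$. If $d\ge5$, then $H^0(\Ee(-2))=H^1(\Ee(-3))=0$. So $\Ee(-2)$ is an odd instanton with $c_2=d-4$. By \cite{F}, $\Ee=\Sigma(1)$ for $d=5$, and $\Ee$ is given by the monad in (4) for $d\ge6$.

\subsection*{Case $g\ge2$, $n=0$}
Lemma \ref{m2} gives $H^1_*(\Ee)=0$. If $h^1(A)=0$, then $\Ee$ is ACM by Lemma \ref{m1} and Serre duality, so it is of type (1).

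If $h^1(A)=1$, the nonzero class in $H^1(\Ee^\vee(-1))$ gives
$$0\to\Oo(-1)\to\Ee'\to\Ee\to0,$$
and $\Ee'$ is ACM by Lemma \ref{m1}. Moreover $H^0(\Ee'^\vee(-1))=0$, and $H^0(\Ee'^\vee)\to V$ is bijective. So the indecomposable summands of $\Ee'^\vee$ having sections are copies of $\Oo$ or $\Sigma$. The latter is excluded, since no map $\Sigma\to\Oo(1)$ is injective on sections.

Thus $\Ee'=\Oo^{\oplus5}\oplus\Ff$, where $\Oo(-1)\to\Oo^{\oplus5}$ is the Euler map and $\Ff$ is a sum of bundles $\Oo(a)$, $a\ge1$, and $\Sigma(b)$, $b\ge0$. As $\Ff$ is $0$-regular, the component $\Oo(-1)\to\Ff$ factors through the Euler map. Hence $\Ee\cong\Phi\oplus\Ff$ is of type (1).

\subsection*{Case $g\ge2$, $n>0$}
Consider the extension killing $H^1(\Ee(-2))$:
\begin{equation}\label{eB}
0\to\Ee\to\Bb\to\Oo(2)^{\oplus n}\to0.
\end{equation}
By Lemmas \ref{m1} and \ref{m2}, $\Bb$ is ACM. Since $H^0(\Bb(-2))=H^0(\Bb^\vee)=0$, we have
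$$\Bb=\Oo(1)^{\oplus x}\oplus\Sigma^{\oplus y}\oplus\Sigma(1)^{\oplus z}.$$
Comparing ranks and first Chern classes, we get
$$x+4y=4g+1-d,\qquad z-y=d-2g-2.$$
If $y=0$, then $\Ee$ is of type (3). The solutions with $y>0$ are
$$
\begin{array}{c|cccc}
(d,g)&(8,3)&(9,3)&(9,4)&(9,4)\\ \hline
(x,y,z)&(1,1,1)&(0,1,2)&(4,1,0)&(0,2,1).
\end{array}
$$
In the last one the component $\Sigma(1)\to\Oo(2)$ kills a copy of $\Oo(1)$. Then $H^0(\Ii_C(2))=H^0(\Ee(-1))\ne0$, against Lemma \ref{curves}(2).

So let $y=1$, and write $\Bb=\Bb'\oplus\Sigma$. The maps $\Ee\to\Sigma$ and $\Bb'\to\Oo(2)^{\oplus n}$ have the same cokernel. Suppose that it is nonzero. The image of $\Ee$ is then generated by a proper subspace of $H^0(\Sigma)$, so the cokernel surjects onto $\Oo_\ell$ for some line $\ell$. This is impossible for a quotient of $\Oo(2)^{\oplus n}$. Hence both maps are onto.

The kernel of $\Bb'(-2)\to\Oo^{\oplus n}$ would have rank $2$ in the first two columns. This is impossible, since $c_3(\Bb'(-2))$ equals $-1$ and $-2$ respectively. In the third column the map is given by four linear forms with no common zero on $Q$, and we obtain
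$$0\to\Aa_p^\vee(1)\to\Ee\to\Sigma\to0.$$
The group $\Ext^1(\Sigma,\Aa_p^\vee(1))$ is the cokernel of $H^0(\Sigma)^{\oplus4}\to H^0(\Sigma(1))$. It vanishes by the Koszul complex of the four forms, because $\Sigma$ is $0$-regular. So $\Ee$ is of type (2).

\section{Existence and irreducibility}

The bundles of types (1) and (2) are complete. Those with $c_1=3$ and $c_2\le9$ have the following classes $(c_2,c_3)$:
$$
\begin{array}{ll|ll|ll}
\Oo(3)&(0,0)&\Oo(1)^{\oplus3}&(6,2)&\Oo(1)^{\oplus2}\oplus\Phi&(8,8)\\
\Oo(1)\oplus\Oo(2)&(4,0)&\Oo(2)\oplus\Phi&(6,6)&\Sigma\oplus\Aa_p^\vee(1)&(9,6)\\
\Sigma(1)&(5,0)&\Oo(1)^{\oplus2}\oplus\Sigma&(7,4)&\Sigma^{\oplus3}&(9,8)\\
\Oo(2)\oplus\Sigma&(5,2)&\Oo(1)\oplus\Sigma^{\oplus2}&(8,6)&\Oo(1)\oplus\Sigma\oplus\Phi&(9,10)
\end{array}
$$
So the Chern classes distinguish all $21$ cases of Theorem \ref{mt}.

Type (4) exists by \cite{BHM}. A kernel as in (3) has $H^0(\Ee^\vee)=H^1(\Ee^\vee)=0$, so only global generation is in question. For $(d,g)=(8,3)$ take $\Omega_{\PP^4}(2)|_Q$. For $(7,2)$, a general map $\Oo^{\oplus2}\oplus\Sigma\to\Oo(1)$ is onto on sections, so the kernel in (3) is $0$-regular. For the three remaining cases we use K3 surfaces of Picard number $2$, as is done on $\PP^3$ in \cite{CE}.

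\begin{lemma}
For $(d,g)=(8,2),(9,2),(9,3)$ there is a pair $(S,L)$ as in Proposition \ref{k3} with $L\cdot H=d$ and $L^2=2g-2$.
\end{lemma}

\begin{proof}
Every even lattice of signature $(1,1)$ is the Picard lattice of a K3 surface \cite{Mo}. Take $S$ with $\Pic S=\ZZ H\oplus\ZZ L$ and the required products. After reflections and a change of sign, $H$ is nef. For $x=aH+bL$ we have
$$(x\cdot H)^2-6x^2=b^2D,\qquad D=d^2-12(g-1)\in\{52,69,57\}.$$
So no class has $x^2=0$ and $1\le x\cdot H\le3$. Since $D-12$ is not a square and $4D-12>100$, no class has $x^2=-2$ and $0\le x\cdot H\le10$.

By \cite{SD}, $H$ embeds $S$ as the intersection of a quadric and a cubic. The quadric is smooth, since a plane in it would cut a curve of degree $3$ and square $0$ on $S$. The classes $L$ and $M$ are effective by Riemann--Roch and have degree at most $10$. So they are sums of integral curves of nonnegative square. Such curves move without base points \cite{SD}.
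\end{proof}

\emph{End of the proof of Theorem \ref{mt}.} Only irreducibility remains, and by duality we may assume $c_2\le9$. It is clear for types (1) and (2). The globally generated kernels in (3) have no higher cohomology, so they are parametrized by an open subset of a vector space of maps. For type (4) it is proved in \cite{OS} when $d=6,7$, and in \cite{FHI} when $d=8$.

Let $(d,g)=(9,1)$. The class $L$ is primitive in $\Pic S$, being that of an elliptic curve. Write the saturation of $\ZZ H\oplus\ZZ L$ as $\ZZ H\oplus\ZZ x$, with $L=aH+mx$ and $m>0$. Then
$$81=m^2\big((x\cdot H)^2-6x^2\big),\qquad 9=6a+m\,x\cdot H.$$
If $m=3$, the first equation gives $3\mid x\cdot H$. So for $m=3$ or $9$ the second gives $3\mid a$, and $L$ is not primitive. Hence $m=1$.

The K3 surfaces with a primitive embedding of a given lattice of rank $2$ in their Picard group, for which $H$ is ample, form an irreducible family \cite{D}. The conditions that $H$ embeds $S$ in a smooth quadric and that $L$ and $M$ are globally generated are open. The embedding in $Q$ is unique up to the connected group $\mathrm{Aut}(Q)$. So the bundles $\Ee_{S,L}$ form an irreducible family. \qed

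\begin{proposition}\label{red}
The moduli spaces $\mathfrak M(3,8)$ and $\mathfrak M(3,9)$ are reducible.
\end{proposition}

\begin{proof}
Let $d\in\{8,9\}$. The open subset of $\mathfrak M(3,d)$ where $H^1(\Ee(-3))=0$ has a component of dimension $6d-30$ \cite{F}. It suffices to show that its complement has dimension at least $6d-30$.

Let $C=C_1\sqcup C_2$, where $C_1$ and $C_2$ are elliptic normal curves in $Q$ of degrees $4$ and $d-4$ in general position. These curves depend on at least $\chi(\Nn_C)=3d$ parameters. A class in $\Ext^1(\Ii_C(3),\Oo)=H^0(\Oo_C)$ that is nonzero on both components gives a bundle $\Ee$ with a section. It is stable because $H^0(\Ii_C(1))=0$, and $h^1(\Ee(-3))=1$. So the pairs consisting of $\Ee$ and a section up to scalars depend on at least $3d+1$ parameters. A fixed $\Ee$ accounts for at most $h^0(\Ii_C(3))$ of them.

Let $J$ be the hyperplane section containing $C_1$. A cubic through $C$ either contains $J$, or cuts on it $C_1$ and a plane section through the $d-4$ independent points of $C_2\cap J$. Therefore
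$$h^0(\Ii_C(3))\le h^0(\Ii_{C_2}(2))+(9-d)=31-3d.$$
The bundles thus depend on at least $6d-30$ parameters.
\end{proof}

\section{Indecomposable bundles}

We prove Theorem \ref{table}. The $36$ pairs are those of Theorem \ref{mt} and their images under $P$. By (\ref{univ}) we have to decide for which $s=\dim W$ a quotient $\Ee/W:=\Ee/(W\otimes\Oo)$ of a complete bundle can be indecomposable. Except for $\Oo(3)$, the rank of $\Ee$ is $c_3/2+2$. Quotient bundles exist in every rank from $3$ up to the rank of $\Ee$, and none has rank at most $2$ when $c_3\ne0$.

\subsection*{Families with an indecomposable member}
If $\Ee$ is indecomposable, so are $P(\Ee)$ and all the quotients $\Ee/W$. This applies to $\Oo(3)$, to $\Sigma(1)$ and to type (4).

It also applies to some member of each family of type (3). Indeed, a decomposable $\Ee$ has a summand $\Oo(1)$, $\Sigma$ or $\Phi$. This summand has $H^1_*=0$, so it is also a summand of $\Bb$ in (\ref{eB}), mapping to zero in $\Oo(2)^{\oplus n}$. Hence it is $\Oo(1)$. For $(d,g)=(7,2)$ this is impossible, since no map $\Oo(1)\oplus\Sigma(1)\to\Oo(2)$ is onto. For $(8,2),(9,2),(9,3)$, and for $\Omega_{\PP^4}(2)|_Q$, it is impossible since $H^0(\Ee(-1))=0$.

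\subsection*{The other families}
Those of rank at most $3$ give no indecomposable bundle. The rest are
$$\Oo(2)\oplus\Phi,\qquad\Sigma\oplus\Aa_p^\vee(1),\qquad\Ee_1\oplus P(\Oo(2)),\qquad\Ee_1\oplus\Ee_2\oplus\Ee_3\ne\Oo(1)^{\oplus3},$$
with $\Ee_i\in\{\Oo(1),\Sigma,\Phi\}$. The table follows from the next two lemmas. We identify a nonzero section $v$ of $\Phi$, up to scalars, with a point of $\PP^4$. It vanishes only at that point if $v\in Q$, and nowhere otherwise.

\begin{lemma}\label{least}
For these bundles, the least $s$ for which some $\Ee/W$ is indecomposable is $2$ for
$$\Oo(1)^{\oplus2}\oplus\Phi,\qquad\Oo(1)\oplus\Sigma\oplus\Phi,\qquad\Oo(1)\oplus\Phi^{\oplus2},$$
and $1$ otherwise.
\end{lemma}

\begin{proof}
Write $\Ee=\bigoplus\Ee_i$ with indecomposable summands, and let $w=(w_i)$ be a nowhere vanishing section. The quotient by $w$ is decomposable if and only if $w$ lies in a proper summand. By the Krull--Schmidt theorem this means that
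\begin{equation}\label{crit}
w_i\in\sum_{j\ne i}\Hom(\Ee_j,\Ee_i)\,w_j\quad\text{for some }i.
\end{equation}
The Euler sequence gives $\Hom(\Ee_j,\Phi)=H^1(\Ee_j^\vee(-1))$. This is zero for $\Oo(1),\Oo(2),\Sigma$, and is $\CC$ for $\Phi$. So (\ref{crit}) fails for the following choices.
\begin{itemize}
\item With two summands, take components with nonempty disjoint zero loci.
\item For $\Oo(1)^{\oplus2}\oplus\Sigma$ and $\Oo(1)\oplus\Sigma^{\oplus2}$, take three zero loci that meet in pairs but have no common point.
\item For $\Sigma^{\oplus3}$ and $\Phi^{\oplus3}$, take $w$ general.
\item For $\Sigma^{\oplus2}\oplus\Phi$, take $(t_1,t_2,v)$ with $v\in Q$ and $t_1(v),t_2(v)$ independent.
\item For $\Sigma\oplus\Phi^{\oplus2}$, take $(t,v_1,v_2)$, where $v_1\ne v_2$ lie on a line $\ell\subset Q$ and $t$ has nonzero image in $\Oo_\ell$.
\end{itemize}

For the three exceptional bundles, (\ref{crit}) always holds. We may assume that no $w_i$ is zero. The space $\Hom(\Phi,\Oo(1))v$ contains all linear forms vanishing at $v$, which settles the first and the third bundle. For the second write $w=(f,t,v)$, and let $\ell$ be the zero line of $t$. If $v\notin\ell$, then $f$ is the sum of a form vanishing on $\ell$ and a form vanishing at $v$. If $v\in\ell$, then $t\in\Hom(\Phi,\Sigma)v$. Indeed, Clifford multiplication gives a map $H^0(\Sigma)\otimes\Phi\to\Sigma$ that sends $H^0(\Sigma)\otimes v$ onto the sections vanishing at $v$.

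Finally take general $v_1,v_2\in Q$, a general linear form $f$ and a general $t\in H^0(\Sigma)$. In the three cases let $W$ be spanned by
$$(f,0,v_1),(0,f,v_2);\qquad(f,0,v_1),(0,t,v_2);\qquad(f,v_1,0),(f,0,v_2).$$
No nonzero element of $W$ has a zero. A decomposable $\Ee/W$ has a summand $\Oo(1),\Sigma,\Phi$ or $\Aa_p$. So either a split surjection of $\Ee$ onto $\Oo(1)$, $\Sigma$ or $\Phi$ kills $W$, or one onto $\Phi$ maps $W$ onto the line of a point $p\notin Q$. Evaluation at $v_1$ and $v_2$ excludes $\Oo(1)$ and $\Sigma$. The image of $W$ under a nonzero map to $\Phi$ contains $v_1$ or $v_2$, which excludes the rest.
\end{proof}

\begin{lemma}
Start from a space $W$ constructed in Lemma \ref{least}, and add general sections one at a time. The quotient stays indecomposable as long as its rank is at least $3$.
\end{lemma}

\begin{proof}
Suppose that $\Ee/W$ is indecomposable and $\Ee/W'$ is not, where $W'=W+\CC w$. Since $W$ lies in no proper summand, $\Ee/W'$ has a summand $\Aa_p$. So $\Ee=\Phi'\oplus\Ee'$ with $\Phi'\cong\Phi$, where $W'\cap H^0(\Phi')\ne0$ and the projection $u$ to $\Phi'$ satisfies $\dim u(W')=1$.

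If $\Ee\ne\Phi\oplus P(\Oo(2))$, then $\dim\Hom(\Ee,\Phi)\le3$. We have $u(W)\ne0$, so $u(w)\in u(W)$. This imposes four conditions on $w$ for each $u$ in a projective space of dimension at most $2$. So it fails for general $w$.

If $\Ee=\Phi\oplus P(\Oo(2))$, then $\Phi'$ is the first summand, because $\Hom(\Phi,P(\Oo(2)))=H^1(\Phi^\vee(-2))=0$. But $\dim W'\le14$, so by construction $W'$ injects into $H^0(P(\Oo(2)))=\CC^{14}$. This is a contradiction.
\end{proof}

\section{Rank two globally generated bundles with arbitrary $c_1$}

In this section $\Ee$ is globally generated of rank $2$ with $c_1=c\ge1$. The number $\Delta=2c_2-c^2$ is invariant under twists. If $\Delta<0$, then $\Ee$ is unstable by Bogomolov's inequality. If $\Delta>0$, then $\Ee$ is indecomposable.

\begin{lemma}\label{bound}
The integer $c_2$ is admissible. If $\Ee$ is not stable, then for some integer $k$ with $0\le k\le c/2$ we have
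$$2k(c-k)\le c_2\le\frac{2kc^2}{c+k}=2k(c-k)+\frac{2k^3}{c+k},$$
and $\Ee$ splits if $c_2=2k(c-k)$.
\end{lemma}

\begin{proof}
The parity comes from $\chi(\Ee)=\chi(\Oo\oplus\Oo(c))-(c+3)c_2/2$, and $c_2\ge0$ by global generation. The tautological class $\xi$ on $\PP(\Ee)$ is nef, with $\xi^4=2c(c^2-c_2)$ and $\xi^3h=2c^2-c_2$. So $c_2\le c^2$.

If $\Ee$ is not stable, we have $0\to\Oo(c-k)\to\Ee\to\Ii_Z(k)\to0$ with $0\le k\le c/2$ and $Z$ a curve or empty. Then $c_2=2k(c-k)+\deg Z$. The class $\xi-(c-k)h$ is effective, and $(\xi-(c-k)h)\xi^3\ge0$ is the upper bound.
\end{proof}

\emph{Proof of Theorem \ref{two}(1).} We use a skew matrix with zero Pfaffian, as in \cite{KPR}. Write $Q$ as $x_0^2=x_1x_2-x_3x_4$ and set $j=c-n$, so that $0\le j\le n$. On $Q$ the form $(x_1x_2)^n-(x_3x_4)^n$ is $x_0^2$ times $n-1$ quadrics. So it equals $f_1f_2$ with $\deg f_1=n-j$ and $\deg f_2=n+j$. The matrix
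$$
\begin{pmatrix}0&f_1&x_1^n&x_3^n\\-f_1&0&x_4^n&x_2^n\\-x_1^n&-x_4^n&0&f_2\\-x_3^n&-x_2^n&-f_2&0\end{pmatrix}
$$
has zero Pfaffian and vanishes nowhere on $Q$. It defines a map $\Bb\to\Bb^\vee(c)$ of constant rank $2$, where $\Bb=\Oo(j)^{\oplus2}\oplus\Oo^{\oplus2}$.

The image $\Ee$ is globally generated and has a symplectic form with values in $\Oo(c)$, so $c_1(\Ee)=c$. If $\Kk$ is the kernel, Whitney's formula gives
$$c_2(\Kk)+c_2(\Ee)=2n^2,\qquad(n+j)c_2(\Kk)=(n-j)c_2(\Ee).$$
Hence $c_2(\Ee)=nc$. \qed

\medskip

\emph{Proof of Theorem \ref{two}(2).} If $c_2<8$, then $\Ee$ is unstable. If $c_2=8$, a general section vanishes on a smooth curve $C$ of degree $8$ with $\omega_C=\Oo_C(1)$. Then $h^0(\Oo_C(2))=12<14$, so $H^0(\Ee(-2))\ne0$ and $\Ee$ is not stable. In both cases $\Ee$ splits by Lemma \ref{bound}.

The remaining admissible values are $10,12,14,16$. By \cite{CE} there are globally generated bundles of rank $2$ on $\PP^3$ with $c_1=4$ and $c_2=5,6,7,8$. Their pull-backs under a double cover $Q\to\PP^3$ have the required classes. \qed

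\medskip

For part (3) we construct curves. A locally complete intersection curve $Z$ has \emph{level} $a$ if $\det\Nn_Z\cong\Oo_Z(a)$. It is \emph{generated in degree} $k$ if $\Ii_Z(k)$ is globally generated. Serre's construction gives a bundle $\Ff$ with $0\to\Oo\to\Ff\to\Ii_Z(a)\to0$. Since $H^1_*(\Oo)=0$, its twists give globally generated bundles with
\begin{equation}\label{serre}
\Delta=2\deg Z-a^2\quad\text{and any }c_1\ge\max\{a,2k-a\},\ c_1\equiv a\pmod2.
\end{equation}
Two curves of level $a$ become disjoint after moving one of them by a general automorphism of $Q$. Their union has level $a$, and both the degrees and the degrees of generation add.

The next curves are primitive multiple structures in the sense of \cite{BF}; the case $\mu=2$ is Ferrand's doubling.

\begin{lemma}\label{mult}
Let $\Ff$ be globally generated of rank $2$ with $c_1=\sigma$, and let $\Ff^\vee(w)$ be globally generated. Let $e>0$ and $\mu\ge2$ be integers such that $v=(e+\sigma)/(\mu-1)$ is an integer. Then there is a curve of level $-e$ and degree $\mu c_2(\Ff)$, generated in degree $\max\{\sigma+v,\mu w\}$. It is empty if $c_2(\Ff)=0$.
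\end{lemma}

\begin{proof}
A general $s\in H^0(\Ff)$ vanishes on a smooth curve $Y$, which is generated in degree $w$. A general $t\in H^0(\Ff(v))$ has no zero on $Y$. Put $\Ii_Z=\Ii_Y^\mu+(s\wedge t)$. This is generated in the stated degree.

Near $Y$ the surface $s\wedge t=0$ is smooth. On it we have $s=\varphi t$, where $\varphi$ is a section of $\Oo(-v)$ with divisor $Y$, and $Z$ is the divisor of $\varphi^\mu$. So $Z$ has degree $\mu\deg Y$ and level $\sigma+v-\mu v=-e$.
\end{proof}

\begin{lemma}\label{squares}
Let $\sigma\ge1$ and $b=\lfloor\sigma^2/2\rfloor$. Every integer $N\in[5b,6b]$, even if $\sigma$ is even, is the sum of the second Chern classes of six globally generated rank $2$ bundles with $c_1=\sigma$.
\end{lemma}

\begin{proof}
For even $\sigma$, split bundles give all nonnegative values $b-2t^2$. Write $(6b-N)/2$ as a sum of four squares, and take $t=0$ for the other two bundles.

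For odd $\sigma$, split bundles give all nonnegative values $b-2t(t+1)$, and a twist of $\Sigma$ gives $b+1$. Since $4\mid b$, we can write $6b-N=4u-i$ with $0\le i\le3$ and $0\le4u\le b$. By Gauss, $u$ is a sum of three triangular numbers, so three split bundles contribute $3b-4u$. Of the other three bundles, take $i$ with $c_2=b+1$ and $3-i$ with $c_2=b$.
\end{proof}

\begin{lemma}\label{arith}
Fix $\alpha,\beta>0$. As $e\to\infty$, there are pairs of integers $(\mu,\sigma)$ and $(\mu',\sigma')$ with $\mu,\mu'$ odd and coprime, such that
$$\mu,\mu'\sim\alpha e^{1/3},\quad\sigma,\sigma'\sim\beta e^{1/3},\quad(\mu-1)\mid(e+\sigma),\quad(\mu'-1)\mid(e+\sigma').$$
In particular $\sigma\equiv\sigma'\equiv e\pmod 2$.
\end{lemma}

\begin{proof}
Fix $0<\lambda<1$ and put $q=\lceil2/\lambda\rceil!$. Let $m$ run over the multiples of $q$ in $[\alpha e^{1/3},(\alpha+\lambda)e^{1/3}]$.

We use van der Corput's estimate \cite[Theorem 5.11]{T}. If $|f'''|\asymp\tau$ on an interval of length $X\ge1$, then the sum of $\exp(2\pi if(x))$ over its integers is $O(X\tau^{1/6}+X^{1/2}\tau^{-1/6})$. Apply it to $f(x)=\nu e/(qx)$, for a fixed integer $\nu\ne0$. Here $X\asymp e^{1/3}$ and $\tau\asymp e^{-1/3}$, so the sum is $o(X)$. By Weyl's criterion the numbers $e/m$ become equidistributed modulo $1$.

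Thus for a proportion $\lambda+o(1)$ of the $m$ there is an integer $v$ with $v-e/m\in[\beta/\alpha,\beta/\alpha+\lambda]$. Two of these $m$ differ by $qj$ with $1\le j\le2/\lambda$. For each of the two set $\mu=m+1$ and $\sigma=mv-e$. Both values of $\mu$ are $1$ modulo $q$, and every prime factor of their difference divides $q$. So they are odd and coprime. Finally let $\lambda$ tend to $0$ slowly enough.
\end{proof}

\begin{proposition}\label{curve}
Let $(e,n)$ run through a sequence of pairs of integers with $e\to\infty$ and $n/e\to2\kappa^3>0$, where $n$ is even if $e$ is even. Then for large $e$ there is a curve of level $-e$ and degree $n$, generated in degree $(\kappa+o(1))e^{2/3}$.
\end{proposition}

\begin{proof}
For $\eta>0$ apply Lemma \ref{arith} with $(\alpha,\beta)=(1/\eta,2\eta^2)$. In the notation of Lemmas \ref{mult} and \ref{squares},
$$v\sim\mu\sigma/2\sim\eta e^{2/3},\qquad\mu b\sim2\eta^3e.$$
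We may always take $w=\sigma$ in Lemma \ref{mult}, so its curves are generated in degree $(2\eta+o(1))e^{2/3}$. For the split bundle with $c_2=b$ we may take $w=\lceil\sigma/2\rceil$, which gives $(\eta+o(1))e^{2/3}$.

Fix a small $\eta$, and define $\kappa_0>0$ by $\kappa_0^3=\kappa^3-11\eta^3$. The split construction with parameter $\kappa_0$ gives a curve of even degree $n_0\sim2\kappa_0^3e$, generated in degree $(\kappa_0+o(1))e^{2/3}$. Then $R=n-n_0\sim22\eta^3e$.

Take the two pairs for the parameter $\eta$, with corresponding $b$ and $b'$. Choose an even $N$ with $\mu N\equiv R\pmod{\mu'}$ and $|N-\frac{11}2b|\le\mu'$. Then $N'=(R-\mu N)/\mu'\sim\frac{11}2b'$, and $N'$ is even if $e$ is. Lemmas \ref{squares} and \ref{mult} give twelve curves of level $-e$ and total degree $\mu N+\mu'N'=R$.

The disjoint union of the thirteen curves has degree $n$, and is generated in degree $(\kappa_0+24\eta+o(1))e^{2/3}$. Now let $\eta\to0$.
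\end{proof}

\emph{Proof of Theorem \ref{two}(3).} Let $c$ be large and $c_2$ admissible. So $\Delta$ is odd if $c$ is odd, and divisible by $4$ if $c$ is even. By passing to subsequences, Proposition \ref{curve} holds uniformly for $n/e$ in a compact subset of $(0,\infty)$.

(a) \emph{Each fixed $\Delta$ occurs for all large $c$.} Fix $e\equiv c\pmod2$ large enough for Proposition \ref{curve} to apply when $e\le n\le3e$, and such that $(e^2+\Delta)/2\ge e$. Disjoint unions give curves of level $-e$ of every degree $n\ge e$, with $n$ even if $e$ is even. Take $n=(e^2+\Delta)/2$ and use (\ref{serre}). So in (b) and (c) we may assume that $|\Delta|$ is large.

(b) \emph{All values with $3c^{5/3}\le c_2\le c^2/2$ occur.} Let $e$ be the least positive integer of the parity of $c$ with $n:=(e^2+\Delta)/2\ge e$. Then $n\le3e$ and $e=|\Delta|^{1/2}+O(1)$. Proposition \ref{curve} gives a curve of level $-e$ and degree $n$, generated in a degree $k\le\frac54|\Delta|^{1/3}$. Since $|\Delta|^{1/2}\le c-c_2/c\le c-3c^{2/3}$, we have $e+2k\le c$, and (\ref{serre}) applies.

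(c) \emph{All values with $c^2/2<c_2\le c^2-3c^{3/2}$ occur.} Let $\gamma_2\in\{0,1\}$ have the parity of $c$. Among the positive integers of this parity, let $\sigma$ be the least with $\sigma^2-\gamma_2\ge\Delta$, and $\gamma_1$ the least with $\gamma_1\ge\frac52\sqrt\sigma$. Then
$$\Delta_1:=\Delta-\sigma^2+\gamma_2\in[-4\sigma,0]\subset[-\tfrac{16}{25}\gamma_1^2,0].$$
By (b) there is a globally generated $\Ee_1$ with $c_1=\gamma_1$ and discriminant $\Delta_1$. Set $\Ee_2=\Oo\oplus\Oo(\gamma_2)$, with discriminant $\Delta_2=-\gamma_2$.

A general section of $\Ee_i((\sigma-\gamma_i)/2)$ vanishes on a curve of level $\sigma$ and degree $(\sigma^2+\Delta_i)/2$. Its ideal is a quotient of $\Ee_i(-(\sigma+\gamma_i)/2)$, so it is generated in degree $(\sigma+\gamma_i)/2$. By (\ref{serre}), the disjoint union of the two curves gives the discriminant $\sigma^2+\Delta_1+\Delta_2=\Delta$, provided that $c\ge\sigma+\gamma_1+\gamma_2$. This holds because
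$$\sigma+\gamma_1+\gamma_2\le\Delta^{1/2}+3\Delta^{1/4}\le(c-3\sqrt c)+3\sqrt c.$$

(d) \emph{The count.} By (b) and (c), up to an error $O(c^{3/2})$ we need only count in the blocks
$$c_2=2k(c-k)+n,\qquad0\le n<2(c-2k-1),$$
with $k=xc^{2/3}$ and $0\le x\le2$. Each block has length $(2+o(1))c$.

The upper bound in Lemma \ref{bound} increases with $k$, so a value in this block can occur only if $n/(2c)\le x^3$. Conversely, fix $\theta>0$ and suppose that $\theta\le n/(2c)\le x^3-\theta$. For large $c$, Proposition \ref{curve} with $e=c-2k$ gives a curve of level $-e$ and degree $n$, generated in degree $k$. So the value occurs by (\ref{serre}).

Hence the proportion of admissible values missing from the block is $\max\{0,1-x^3\}+o(1)$, uniformly in $x$. For odd $c$ the total number is
$$2c\cdot c^{2/3}\Big(\int_0^1(1-x^3)\,dx+o(1)\Big)=\Big(\frac32+o(1)\Big)c^{5/3}.$$
For even $c$ only the even values are admissible, and we get half of this. \qed

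\begin{thebibliography}{99}

\bibitem{ACM} C. Anghel, I. Coand\u a and N. Manolache, \emph{Globally generated vector bundles on $\PP^n$ with $c_1=4$}, arXiv:1305.3464.

\bibitem{AM} C. Anghel and N. Manolache, \emph{Globally generated vector bundles on $\PP^n$ with $c_1=3$}, Math. Nachr. 286 (2013).

\bibitem{ArCM} M. Arap, J. Cutrone and N. Marshburn, \emph{On the existence of certain weak Fano threefolds of Picard number two}, Math. Scand. 120 (2017).

\bibitem{ACGH} E. Arbarello, M. Cornalba, P. Griffiths and J. Harris, \emph{Geometry of algebraic curves I}, Springer, 1985.

\bibitem{BHM} E. Ballico, S. Huh and F. Malaspina, \emph{Globally generated vector bundles of rank $2$ on a smooth quadric threefold}, arXiv:1211.1100.

\bibitem{BHM2} E. Ballico, S. Huh and F. Malaspina, \emph{On higher rank globally generated vector bundles over a smooth quadric threefold}, arXiv:1211.2593.

\bibitem{BF} C. B\u anic\u a and O. Forster, \emph{Multiplicity structures on space curves}, Contemp. Math. 58 (1986).

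\bibitem{CE} L. Chiodera and Ph. Ellia, \emph{Rank two globally generated vector bundles with $c_1\le5$}, arXiv:1111.5725.

\bibitem{D} I. Dolgachev, \emph{Mirror symmetry for lattice polarized K3 surfaces}, J. Math. Sci. 81 (1996).

\bibitem{E} Ph. Ellia, \emph{Chern classes of rank two globally generated vector bundles on $\PP^2$}, arXiv:1111.5718.

\bibitem{F} D. Faenzi, \emph{Even and odd instanton bundles on Fano threefolds of Picard number one}, arXiv:1109.3858.

\bibitem{FHI} T. Fukuoka, W. Hara and D. Ishikawa, \emph{Rank two weak Fano bundles on Fano threefolds of Picard rank one}, arXiv:2505.03263.

\bibitem{GL} M. Green and R. Lazarsfeld, \emph{On the projective normality of complete linear series on an algebraic curve}, Invent. Math. 83 (1986).

\bibitem{H} R. Hartshorne, \emph{Algebraic geometry}, Springer, 1977.

\bibitem{K} H. Kn\"orrer, \emph{Cohen--Macaulay modules on hypersurface singularities I}, Invent. Math. 88 (1987).

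\bibitem{KPR} N. Mohan Kumar, C. Peterson and A. P. Rao, \emph{Construction of low rank vector bundles on $\PP^4$ and $\PP^5$}, J. Algebraic Geom. 11 (2002).

\bibitem{Mo} D. Morrison, \emph{On K3 surfaces with large Picard number}, Invent. Math. 75 (1984).

\bibitem{O} G. Ottaviani, \emph{Spinor bundles on quadrics}, Trans. Amer. Math. Soc. 307 (1988).

\bibitem{OS} G. Ottaviani and M. Szurek, \emph{On moduli of stable $2$-bundles with small Chern classes on $Q_3$}, Ann. Mat. Pura Appl. 167 (1994).

\bibitem{SD} B. Saint-Donat, \emph{Projective models of K3 surfaces}, Amer. J. Math. 96 (1974).

\bibitem{SU} J. C. Sierra and L. Ugaglia, \emph{On globally generated vector bundles on projective spaces}, J. Pure Appl. Algebra 213 (2009).

\bibitem{SU2} J. C. Sierra and L. Ugaglia, \emph{On globally generated vector bundles on projective spaces II}, arXiv:1203.0185.

\bibitem{T} E. C. Titchmarsh, \emph{The theory of the Riemann zeta-function}, 2nd ed., Oxford, 1986.

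\end{thebibliography}

\end{document}
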